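\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\title[The sharp two-flag bound for tangent circles]
{Osculating circles and the sharp two-flag bound for real circles tangent to three conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Liu, Xu, and Yang certified by computer a triple of conics for which
\(160\) of the \(184\) tangent circles are real.  We prove, without machine
computation, that every noncircular ellipse belongs to such a triple, and
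that \(160\) may be replaced by any even number between \(132\) and \(160\).
We also prove a matching upper bound: a triple close to a transverse
degeneration of two of its conics has at most \(160\) real tangent circles.
Along the way we show that at most \(14\) of the \(16\) circles tangent to two
lines and a conic are real, which settles a question of Fiorelli Vilmart.
The maximum over all triples remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are \(184\) complex circles tangent to three general conics
\cite{BLOS}.  The triples with the largest known numbers of real tangent
circles all come from degenerations, in the manner of Ronga, Tognoli, and Vust
\cite{RTV}.  Collapsing the three conics to flagged double lines gives
\(136\) real circles \cite{Vilmart,BLOS}.  Fiorelli Vilmart proposed
collapsing only two of them.\footnote{Our references to the thesis
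\cite{Vilmart} follow the account in \cite[Section~2]{Brysiewicz}.}  In this
way Brysiewicz obtained \(144\) real circles \cite{Brysiewicz}, and Liu, Liu,
Xu, and Yang obtained \(160\) \cite[Theorem~1.1]{LLXY}.  Both results rest on
the computer certification of one example.

Let \(Q\) be the conic that stays smooth, and let \(P_1\in L_1\) and
\(P_2\in L_2\) be the flags.  In the limit, the circle is tangent to \(Q\)
and, for each \(i\), passes through \(P_i\) or touches \(L_i\).  The four
resulting problems have degrees \(6,12,12,16\), and each solution has
multiplicity four.  The real counts are \(6,8,8,14\) in \cite{Brysiewicz},
where \(Q\) is a hyperbola, and \(6,10,12,12\) in \cite{LLXY}, where \(Q\) is
an ellipse.  The best counts known for the separate problems add up to \(44\),
which would give \(176\) real circles.  We show that the largest possible sum
is \(40\), and that every noncircular ellipse attains it.

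As in \cite{LLXY}, a triple is called strongly general if its scheme of
tangent circles, formed in the space of complete conics, consists of \(184\)
reduced smooth circles with ordinary contacts.  The real circles among them
have real contact points, and hence positive squared radius.

\subsection{Main results}

\begin{theorem}\label{thm:existence}
Let \(Q\) be any real ellipse that is not a circle, and let \(N\) be an even
integer with \(132\leq N\leq160\).  There is a nonempty Euclidean open set of
pairs of hyperbolas \((Q_1,Q_2)\) such that \((Q,Q_1,Q_2)\) is strongly
general and has exactly \(N\) real tangent circles.
\end{theorem}

In particular \(Q_1\) and \(Q_2\) can be chosen over \(\QQ\).  Every even
number from \(0\) to \(136\) is the real count of some triple
\cite[Section~3]{BLOS}, so the same now holds for every even number up to
\(160\).

The next theorem shows that \(160\) is the exact limit of the method.  It
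allows arbitrary singular complete conics in place of the flags.
Transversality is the genericity condition of Definition
\ref{def:transverse}.

\begin{theorem}\label{thm:bound}
Let \(Q\) be a smooth real conic, and let \(K_1,K_2\) be singular real
complete conics such that \((Q,K_1,K_2)\) is transverse.  Every strongly
general real triple sufficiently close to \((Q,K_1,K_2)\) has at most \(160\)
real tangent circles.
\end{theorem}

One step of the proof concerns the problem of degree \(16\).  Its maximal
real count was posed as an open problem in \cite[p.~132]{Vilmart}, and
\cite[Table~1]{Brysiewicz} lists only the trivial upper bound.

\begin{theorem}\label{thm:two-lines}
For two real lines and a smooth real conic \(Q\), at most \(14\) of the
tangent circles are real and simple.  If \(Q\) is an ellipse, at most \(12\)
are.
\end{theorem}

The first bound is attained by the example in \cite{Brysiewicz}.  The second
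is attained for every noncircular ellipse by Lemma \ref{lem:four-counts}.

The main tool is the Tait--Kneser theorem, which says that the osculating
circles along an arc of monotone curvature are nested; see \cite{GTT}.  We
combine it with Rolle's theorem and with signed counts of solutions.

\subsection{Outline of the paper}

Section \ref{sec:degenerations} describes the degenerations and their
smoothings, and Section \ref{sec:osculating} collects the facts we need about
osculating circles.  Sections \ref{sec:LL} and \ref{sec:PL} treat the problems
of degrees \(16\) and \(12\).  Theorem \ref{thm:bound} is proved in Section
\ref{sec:bound}, and Theorem \ref{thm:existence} in Section
\ref{sec:construction}.  We do not narrow the interval
\(160\leq M_{\RR}\leq184\) of \cite{LLXY} for the maximum \(M_{\RR}\) over all
strongly general triples.

\section{Degenerations of two conics}\label{sec:degenerations}

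Let \(Y\) be the threefold of complete conics through the two circular
points, and let \(T_Q\subset Y\) be the divisor of those tangent to \(Q\).  A
point or a line \(Z\) also defines a divisor on \(Y\), by incidence or by
tangency.  We say that the circles in this divisor \emph{satisfy} \(Z\).

A singular complete conic is a list \(K=(P,P';L,L')\) of two points and two
lines, where each point lies on each line and \(P=P'\) or \(L=L'\).  A flag is
the case in which both equalities hold.  When a smooth conic tends to \(K\),
its tact divisor tends to the sum of the divisors of \(P,P',L,L'\); see
\cite[Section~10.4]{Fulton} and \cite{RTV}.

\begin{definition}\label{def:transverse}
The datum \((Q,K_1,K_2)\) is \emph{transverse} if the following holds for all
\(Z_1\in K_1\) and \(Z_2\in K_2\).  The divisor \(T_Q\) and the divisors of
\(Z_1,Z_2\) meet transversally in finitely many smooth circles, and none of
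these circles satisfies two distinct members of the same \(K_i\).
\end{definition}

The number of these circles is \(6\), \(12\), or \(16\) according as none,
one, or both of \(Z_1,Z_2\) are lines.

\begin{lemma}\label{lem:generic}
Fix an ellipse or hyperbola \(Q\) that is not a circle.  If each \(K_i\) is a
general flag, point pair, or line pair, then \((Q,K_1,K_2)\) is transverse.
\end{lemma}

\begin{proof}
The singular members of \(Y\) form three surfaces: the circles of radius
zero, the lines, and the exceptional plane over the double line at infinity.
None of them lies in \(T_Q\); for the last one see the proof of
\cite[Lemma~2.1]{LLXY}.  The bitangent and osculating circles of \(Q\) move in
one-parameter families.  So, outside a curve, \(T_Q\) consists of smooth
circles with one ordinary contact.  It is smooth there, because its tangent
plane consists of the circles through the contact point.

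Over this smooth part, the variety of triples \((C,Z_1,Z_2)\) with \(C\)
satisfying \(Z_1\) and \(Z_2\) is smooth of dimension four.  Over the excluded
curve it has dimension at most three.  Generic smoothness gives the first
requirement for general \((Z_1,Z_2)\).  Once \(Z_1\) and \(Z_2\) are fixed,
the other members of \(K_1\) and \(K_2\) can be moved so that none of the
finitely many solutions satisfies them.
\end{proof}

For real data, let \(n(Z_1,Z_2)\) be the number of real smooth circles at
which the three divisors meet transversally.  This number cannot drop under a
small perturbation of \(Q,Z_1,Z_2\).  \emph{It therefore suffices to prove
upper bounds for data in general position}, and for such data \(n(Z_1,Z_2)\)
is even.  Put
\begin{equation}\label{eq:sum}
 \Sigma(K_1,K_2)=\sum_{Z_1\in K_1}\ \sum_{Z_2\in K_2}n(Z_1,Z_2).
\end{equation}
Repeated members are listed twice, so the sum has sixteen terms.

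The next proposition is a version of the smoothing argument of \cite{RTV}.
The case of two flags is \cite[Theorem~3.3]{LLXY}.

\begin{proposition}\label{prop:smoothing}
Let \(K_1=(P,P';L,L)\) and \(K_2=(R,R;M,M')\) have real members, with
\(P\neq P'\) and \(M\neq M'\), and let \((Q,K_1,K_2)\) be transverse.  Suppose
that one pair of opposite sectors between \(M\) and \(M'\) contains the
tangent line at \(R\) of no real solution through \(R\).  Then there are
hyperbolas \(Q_1,Q_2\) such that \((Q,Q_1,Q_2)\) is strongly general, and its
real count is obtained from \eqref{eq:sum} by omitting the circles that touch
\(L\) between \(P\) and \(P'\).
\end{proposition}

\begin{proof}
The points and the tangent lines of the hyperbola \(y^2=m^2(x^2-g^2)\) are
given by
\[
 y=\pm m\sqrt{x^2-g^2},\qquad
 \xi x+\zeta y=\pm g\sqrt{\xi^2-m^2\zeta^2}.
\]
In suitable Euclidean coordinates, take \(Q_1\) of this form with \(g\) fixed
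and \(m\to0\).  Take \(Q_2\) of this form with \(m\) fixed and \(g\to0\),
lying in the distinguished sectors.

Let \(C\) be a complex limiting solution tangent to \(L\).  Its contact with
\(L\) has order two and is not at \(P\) or \(P'\).  By the implicit function
theorem, tangency to the two arcs of \(Q_1\) defines two disjoint smooth
hypersurfaces near \(C\), each converging to the divisor of \(L\).  For real
\(C\), they are real if \(x^2>g^2\) at the contact point and are exchanged by
conjugation otherwise.  Dually, near a solution through \(R\), tangency to
\(Q_2\) gives two disjoint hypersurfaces.  For a real solution these are real,
since \(\xi^2>m^2\zeta^2\) by hypothesis.  Each of the unrepeated conditions
\(P,P',M,M'\) deforms to a single hypersurface.

Intersecting these hypersurfaces with \(T_Q\) gives \(4(6+12+12+16)=184\)
distinct smooth circles, and the real ones are as stated.  The limiting
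intersection is finite and \(Y\) is projective, so the nearby intersection is
finite of length \(184\).  Hence these circles are all the solutions and are
simple.  Each tact divisor is therefore smooth at each solution, and the
contacts are ordinary by \cite[Lemma~2.2]{LLXY}.
\end{proof}

\section{Osculating circles}\label{sec:osculating}

In Sections \ref{sec:osculating}--\ref{sec:PL}, the conic \(Q\) is a
noncircular ellipse or a hyperbola.  Its \emph{inside} is the closed convex
region bounded by the ellipse, or the union of the closed convex regions
bounded by the two branches.  Put \(u(\theta)=(\cos\theta,\sin\theta)\).  On
the ellipse, or on one branch, let \(p(\theta)\) be the point with outward
normal \(u(\theta)\).  The support function is \(h=p\cdot u\), and the radius
of curvature is \(\rho=h+h''>0\).

The axes divide \(Q\) into four \emph{quarters}.  Each quarter ends at one of
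the two \emph{vertices} on the focal axis, and \(\rho\) increases strictly
away from that vertex.  We call the direction toward the vertex
\emph{forward}, both on the quarter and on its osculating circles.  Let
\(D(\theta)\) be the closed osculating disc at \(p(\theta)\).  The two
\emph{vertex discs} lie inside \(Q\).

The support function of \(D(\theta)\) is
\(\sigma(\theta,\alpha)=(p(\theta)-\rho(\theta)u(\theta))\cdot u(\alpha)+\rho(\theta)\).
It satisfies
\begin{equation}\label{eq:tait}
 \partial_\theta\sigma(\theta,\alpha)
 =\rho'(\theta)\bigl(1-\cos(\theta-\alpha)\bigr),
 \qquad \sigma(\alpha,\alpha)=h(\alpha).
\end{equation}
Thus the discs of a quarter are strictly nested and contain its vertex disc.
This is the Tait--Kneser theorem.

\begin{lemma}\label{lem:osculating}
Let \(\Pi\) be the osculating circle at an interior point \(T=p(\theta)\) of a
quarter.
\begin{enumerate}
\item The circle \(\Pi\) meets \(Q\) in exactly one other point,
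transversally.  The forward arc from \(T\) to that point is outside \(Q\), and
the backward arc is inside.
\item If \(p(\alpha)\) lies in the same quarter, farther from the vertex than
\(T\), then \(\sigma(\theta,\alpha)<h(\alpha)\).  In particular, if \(Q\) is a
hyperbola, then \(\Pi\) does not cross the asymptote of its quarter.
\item If \(Q\) is an ellipse with horizontal major axis and
\(0<\theta<\pi/2\), then the arc of \(\Pi\) with normals in \([\theta,\pi/2]\)
lies inside \(Q\) and in the first quadrant.
\end{enumerate}
\end{lemma}

\begin{proof}
The contact at \(T\) has multiplicity three, and the curvature of \(Q\)
increases forward.  This gives (1).  The inequality in (2) follows from
\eqref{eq:tait}, and the statement about the asymptote is its limiting case.

For (3), the center of \(\Pi\) has positive abscissa, so any point \(q\) of
the arc lies in the first quadrant.  It therefore suffices to check that
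\(q\cdot u(\alpha)\leq h(\alpha)\) for \(0\leq\alpha\leq\pi/2\).  For
\(\alpha>\theta\) this follows from (2).  For \(\alpha\leq\theta\) we have
\(q\cdot u(\alpha)\leq T\cdot u(\alpha)\leq h(\alpha)\).
\end{proof}

\section{Two lines and a conic}\label{sec:LL}

Let \(L_1,L_2\) be lines in general position, and put the origin at their
intersection.  A real circle tangent to \(Q\) at \(p(\theta)\) has center
\(p(\theta)-tu(\theta)\), where \(t\) is its signed radius.  We call the
circle \emph{tight} if \(t>\rho(\theta)\) and \emph{loose} if
\(t<\rho(\theta)\).  A tight circle encloses a vertex disc.

A \emph{class} is a choice of unit normals \(u(\beta_1),u(\beta_2)\) to
\(L_1,L_2\).  There are four classes, one for each sector
\(\{x\cdot u(\beta_1)<0,\ x\cdot u(\beta_2)<0\}\).  For a given class, choose
the vector \(c_0\) so that \(w(\theta)=1+c_0\cdot u(\theta)\) vanishes at
\(\beta_1\) and \(\beta_2\).  The oriented circles that touch both lines with
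these normals have support functions \(tw\), where \(t\in\RR\) is the signed
radius.  One of them touches \(Q\) at \(p(\theta)\), with normal
\(u(\theta)\), exactly when
\[
 W=h'w-hw'
\]
vanishes at \(\theta\).  Every real solution occurs in exactly one class.

Fix a class, and fix a branch if \(Q\) is a hyperbola.  Let \(I\) be the set
of its normal angles, and let \(J\) be a component of
\(I\setminus\{\beta_1,\beta_2\}\).  Give an end \(\beta_j\) of \(J\) the sign
of \(h(\beta_j)\).  This sign is negative only if \(L_j\) misses the ellipse
or branch.  Give an end of \(I\) the sign \(+1\).  Let \(m(J)\) be the number
of negative ends of \(J\), and let \(z(J)\) be the number of zeros of
\(\sigma(\cdot,\beta_1)\) in \(J\).

\begin{lemma}\label{lem:rolle}
Among the solutions of the class with \(\theta\in J\),
\[
 \#\{\text{loose}\}-\#\{\text{tight}\}=1-m(J),
 \qquad
 \#\{\text{tight}\}\leq\tfrac12\bigl(z(J)+m(J)\bigr).
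\]
\end{lemma}

\begin{proof}
Since \(w+w''=1\), we have \(W'=\rho w-h\).  At a solution \(h=tw\), so
\(W'=w(\rho-t)\).  At \(\beta_j\) we have \(W=-hw'\).  At the upper and lower
ends of \(I\), the derivative \(h'\) tends to \(+\infty\) and \(-\infty\)
respectively.  Hence \(W\sgn w\) has the assigned sign at the upper end of
\(J\), and the opposite of the assigned sign at the lower end.  It increases
through loose zeros and decreases through tight ones.  This proves the
equality.

For the inequality, rotate so that \(\beta_1=0\), and put
\(v=1-\cos\theta\).  Then \(w=v-\tau\sin\theta\) for a constant \(\tau\), and
\(w'v'-v=w\cos\theta\).  Therefore
\[
 \Bigl(\frac Wv\Bigr)'
 =\frac{w\,(\rho v+h\cos\theta-h'\sin\theta)}{v^2}
 =\frac{w\,\sigma(\theta,\beta_1)}{v^2}.
\]
By Rolle's theorem, \(W\) has at most \(1+z(J)\) zeros in \(J\).  Subtracting
the equality gives the bound.
\end{proof}

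Summing the equality over all intervals, branches, and classes gives
\begin{equation}\label{eq:LL}
 n(L_1,L_2)=2\,\#\bigl(Q(\RR)\cap(L_1\cup L_2)\bigr)
            +2\,\#\{\text{tight solutions}\}.
\end{equation}
By \eqref{eq:tait}, the function \(\sigma(\cdot,\beta_1)\) has at most one
zero in each quarter.  It has none unless the vertex disc of that quarter lies
in \(\{x\cdot u(\beta_1)<0\}\).  The roles of \(\beta_1\) and \(\beta_2\) may
be exchanged throughout.

\begin{proposition}\label{prop:LL-ellipse}
If \(Q\) is an ellipse, then \(n(L_1,L_2)\leq12\).  If both vertex discs lie
in the same sector and one of the lines misses \(Q\), then
\(n(L_1,L_2)\leq10\).
\end{proposition}

\begin{proof}
Suppose that \(k\) of the two lines cross \(Q\).  A class has tight solutions
only if its sector contains a vertex disc.  If the sector contains
\(i\geq1\) vertex discs, then one of its two half-planes contains exactly
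\(i\) of them.  Lemma \ref{lem:rolle} then allows at most \(i+2-k\) tight
solutions in the class.  If both discs lie in one sector, \eqref{eq:LL} gives
\(n(L_1,L_2)\leq4k+2(4-k)=8+2k\).  Otherwise it gives
\(n(L_1,L_2)\leq4k+4(3-k)=12\).
\end{proof}

\begin{proposition}\label{prop:LL-hyperbola}
If \(Q\) is a hyperbola, then \(n(L_1,L_2)\leq14\).
\end{proposition}

\begin{proof}
The tight solutions on a branch \(B\) all belong to the class whose sector
contains the vertex disc of \(B\).  By Lemma \ref{lem:rolle} there are at most
\(1+m_B\) of them, where \(m_B\) is the number of lines that miss \(B\).
Inserting this in \eqref{eq:LL} gives \(n(L_1,L_2)\leq4+a_1+a_2\), where
\(a_j=6\) if \(L_j\) cuts one branch twice and \(a_j=4\) otherwise.

Suppose that \(n(L_1,L_2)=16\).  Then each line cuts one branch twice, and
each branch carries exactly \(1+m_B\) tight solutions.  Let \(B\) be the
branch missed by \(L_1\), and let \(B'\) be the other.  We work in the class
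of the tight solutions on \(B\).  Then \(\beta_1\in I\) and
\(\sigma(\beta_1,\beta_1)=h(\beta_1)<0\).  The function
\(\sigma(\cdot,\beta_1)\) first decreases and then increases, so it has at
most one zero on each side of \(\beta_1\).  Thus every interval \(J\) carries
at most one tight solution, and none if \(m(J)=0\).

We claim that if the circle \(tw\) is tight at \(\theta_0\), then
\begin{equation}\label{eq:claim}
 tw>h\quad\text{on the component of \(I\setminus\{\theta_0\}\) containing
 \(\beta_1\).}
\end{equation}
Write the tangents of \(B'\) as \(x\cdot u(\theta)=\tilde h(\theta)\) with
\(\theta\in I\), so that \(\tilde h>h\).  The real tangents of \(Q\) form a
loop consisting of two copies of \(I\) joined at the asymptotes.  The
functions \(tw-h\) and \(tw-\tilde h\) glue to a continuous function on this
loop.  Its zeros are common tangents of \(Q\) and the circle, so there are at
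most four, counted with multiplicity.  On the first copy it has a double zero
at \(\theta_0\) and is positive nearby.  On the second copy it is negative at
\(\theta_0\), and it is positive at \(\beta_1\) because \(L_1\) cuts \(B'\).
These signs force two further zeros outside the component in
\eqref{eq:claim}, and the claim follows.

Suppose first that \(L_2\) also misses \(B\).  Then there are three intervals,
each with one tight solution.  Let \(t_0w\) and \(t_1w\) be the tight circles
of the two outer intervals, with contacts \(\theta_0\) and \(\theta_1\).  By
\eqref{eq:claim},
\[
 (t_0-t_1)\,w(\theta_1)>0,\qquad (t_1-t_0)\,w(\theta_0)>0.
\]
This is impossible, because \(w(\theta_0)\) and \(w(\theta_1)\) have the same
sign.

Hence \(L_2\) cuts \(B\) twice, and there is one tight solution on each side
of \(\beta_1\).  If \(\beta_2\) were in \(I\), then \eqref{eq:claim} for one
of them would give \(0=tw(\beta_2)>h(\beta_2)>0\).  So \(\beta_2+\pi\in I\).
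This means that the vertex disc of \(B\) lies on the same side of \(L_2\) as
\(B'\).  By Lemma \ref{lem:rolle}, the class \((\beta_1,\beta_2)\) has two
tight and two loose solutions on \(B\), and the opposite class
\((\beta_1+\pi,\beta_2+\pi)\) has at least two.

The same conclusions hold with the branches and the lines exchanged.  The two
vertex discs therefore lie in the same sector, and at least twelve solutions
have their centers on the line bisecting it.  But the circles tangent to
\(L_1,L_2\) and centered on one bisector form a family with two members
through a general point and two members tangent to a general line.  By
Chasles's formula only \(2\cdot2+2\cdot2=8\) of them are tangent to \(Q\).
This contradiction excludes \(16\), and the count is even.
\end{proof}

Theorem \ref{thm:two-lines} follows from these two propositions by
perturbation.

\section{A point, a line, and a conic}\label{sec:PL}

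Let \(P\) and \(L\) be a point and a line in general position.  Let \(u(\nu)\)
be the unit normal pointing from \(P\) to \(L\).  The \emph{height} of a point
\(x\) is \((x-P)\cdot u(\nu)\), and \(d>0\) is the height of \(L\).  For
\(p\in Q(\RR)\), consider the circle through \(P\) that touches \(Q\) at
\(p\).  Let \(\lambda(p)\) be the height of its highest point, which we call
its \emph{top}.  Then \(n(P,L)\) is the number of solutions of
\(\lambda=d\).

The function \(\lambda\) is continuous on the projective conic, with values in
\([0,\infty]\).  It is infinite where the circle becomes a line.  This happens
at the contact points of the two tangents from \(P\), if \(P\) is outside
\(Q\), and at the two points at infinity of a hyperbola.  We call these points
\emph{poles} and count them as local maxima.  Call a local extremum
\emph{high} if its value exceeds \(d\).  Then
\begin{equation}\label{eq:PL}
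 n(P,L)=2\bigl(\#\{\text{high maxima}\}-\#\{\text{high minima}\}\bigr).
\end{equation}
Let \(X\) and \(X'\) be the points of \(Q\) with outward normals \(u(\nu)\)
and \(-u(\nu)\), if they exist.

\begin{lemma}\label{lem:extrema}
Apart from its zeros and poles, \(\lambda\) has exactly the following local
extrema.
\begin{enumerate}
\item The points \(T\) whose osculating circle passes through \(P\).  Such a
point is a maximum if and only if, going forward from \(T\) along this circle,
one meets the top before \(P\).
\item The point \(X\), if its height is positive.  It is a maximum if and only
if \(P\) lies in the osculating disc at \(X\).
\item The point \(X'\), if its height is positive.  It is a minimum.
\end{enumerate}
In the last two cases the value of \(\lambda\) is the height of the point.
\end{lemma}

\begin{proof}
Write the center of the circle as \(p(\theta)-ru(\theta)=P-ru(\beta)\), with
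\(\theta<\beta<\theta+2\pi\).  Differentiating and taking scalar products with
\(u(\beta)\) and \(u(\theta)\) gives
\[
 r'=(r-\rho)\cot\frac{\beta-\theta}2,\qquad r\beta'=\rho-r.
\]
Where \(r>0\) we have \(\lambda=r(1-\cos(\beta-\nu))\), and hence
\[
 \lambda'=2(\rho-r)\,
 \frac{\sin\frac{\beta-\nu}2\,\sin\frac{\nu-\theta}2}{\sin\frac{\beta-\theta}2}.
\]
If \(\lambda>0\), this vanishes only when \(r=\rho\) or \(\theta=\nu\).  Near
\(\theta=\nu\) it has the sign of \((\rho-r)(\nu-\theta)\), which gives (2).
Where \(r=\rho\) we have \((\rho-r)'=\rho'\).  If we normalize
\(\theta<\nu<\theta+2\pi\), such a point is a maximum exactly when
\(\rho'\cdot(\beta-\nu)<0\).  This is (1).

Where \(r<0\), the same formulas hold for \(-\lambda\) with \(\nu+\pi\) in
place of \(\nu\).  The only critical point with \(\lambda>0\) is then \(X'\).
It is a minimum, because \(\lambda(p)\) is at least the height of \(p\), with
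equality at \(X'\), where the height has a local minimum.
\end{proof}

\begin{proposition}\label{prop:PL-ellipse}
Let \(Q\) be an ellipse, and suppose that \(L\) crosses \(Q\) and
\(n(P,L)=12\).  Then \(P\) lies in the same open quadrant as \(X\).  The
quarter containing \(X\) has an osculating circle through \(P\), and this
circle misses \(L\).  Both vertex discs lie on the same side of \(L\).
\end{proposition}

\begin{proof}
Use the axes of \(Q\) as coordinate axes, with the major axis horizontal and
\(0<\nu<\pi/2\).  The point \(X\) is high and \(X'\) is not.  Each quarter
contains at most one extremum of type (1).  By \eqref{eq:PL}, the value \(12\)
forces \(P\) to be outside \(Q\) and \(X\) to be a maximum.  It also forces
exactly three extrema of type (1) to be high, all of them maxima.

Thus \(P\in D(\nu)\), and \(P\) lies on the osculating circle at some
\(\theta\in(0,\nu)\).  By Lemma \ref{lem:osculating}(3), going backward along
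this circle we reach the top before \(P\).  So this extremum is a minimum and
is not high, which means that the circle misses \(L\).  The right vertex disc
lies within this circle, and the left vertex disc is a translate of it of
smaller height.  This proves the last two assertions.

The extrema in the other three quarters are maxima.  Going backward along each
of their circles, we therefore meet \(P\) before the top.  By Lemma
\ref{lem:osculating}(3) and symmetry, we first pass a point \(Z\) with
horizontal tangent that lies inside \(Q\), in the quadrant of that quarter.
Write \(Z=(x_Z,y_Z)\) and \(P=(x_P,y_P)\), and let \(\beta\) be the normal
angle of the circle at \(P\).
\begin{itemize}
\item For the second quarter, \(\nu<\beta<\pi/2\), so \(x_P\geq x_Z\) and
\(y_P\leq y_Z\).
\item For the third quarter, \(-\pi/2<\beta<\nu\), so \(x_P\geq x_Z\) and
\(y_P\geq y_Z\).
\item For the fourth quarter, \(\nu<\beta<3\pi/2\).  If \(\beta\geq\pi/2\),
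then \(x_P\leq x_Z\) and \(y_P\geq y_Z\).  If \(\beta<\pi/2\), then \(y_P>0\),
because the center of the circle is above the major axis.
\end{itemize}
In each case, if \(P\) were in the closed quadrant of that quarter, we would
have \(|x_P|\leq|x_Z|\) and \(|y_P|\leq|y_Z|\).  Then \(P\) would be inside
\(Q\).  Hence \(P\) is in the open first quadrant.
\end{proof}

The bound in the next proposition is due to Fiorelli Vilmart
\cite[Theorem~4.0.2]{Vilmart}.  The example in \cite{LLXY} shows that it does
not extend to ellipses.  We include a proof for completeness.

\begin{proposition}\label{prop:PL-hyperbola}
If \(Q\) is a hyperbola, then \(n(P,L)\leq10\).
\end{proposition}

\begin{proof}
Suppose that \(n(P,L)=12\).  The point \(P\) lies in two of the four
half-planes bounded by the asymptotes.  By Lemma \ref{lem:osculating}(2) there
are therefore at most two extrema of type (1).  If \(X\) and \(X'\) exist,
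then \(X'\) is the higher one, so their joint contribution to \eqref{eq:PL} is
not positive.  Hence that contribution is zero, there are four poles, and
there are two extrema of type (1), both high maxima.  In particular
\(\lambda\) has at least six local minima.

The zeros of \(\lambda\) are the critical points with negative value of
\(p\mapsto(p-P)\cdot u(\nu)/|p-P|^2\).  This rational function has degree four
on \(Q\), so it has at most six critical points.  It changes sign at both
points at infinity and at the points of height zero.  Thus \(\lambda\) has at
most five zeros, and at most four if \(Q\) has points of height zero.  If
\(X'\) did not exist or had negative height, \(\lambda\) would have at most
four minima.  If \(X'\) were high, then \(X\) would be a high maximum, and
there would be seven maxima but at most five minima.  So the height of \(X'\)
lies in \((0,d)\).

Let \(T\) be one of the two maxima of type (1), with osculating circle
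\(\Pi\).  Suppose that \(T\) is on the branch of \(X'\).  If \(X'\) lies
backward from \(T\), then all of \(\Pi\) is higher than \(X'\) by Lemma
\ref{lem:osculating}(2), although \(P\in\Pi\).  Otherwise the height is
positive at \(T\) and increases backward along \(\Pi\) up to the top, so \(T\)
is a minimum.  Both cases are impossible.  The two maxima thus lie in the two
quarters of the branch of \(X\).

The circle \(\Pi\) encloses the vertex disc of this branch.  Going forward
from \(T\), it crosses the focal axis first outside the convex region of the
branch and then inside it.  By Lemma \ref{lem:osculating}(2), the arc before
the first crossing lies in the sector between the asymptotes that contains the
branch.  That sector is lower than \(X'\), so the top comes after the first
crossing, and so does \(P\).  By Lemma \ref{lem:osculating}(1), the arc after
the second crossing is inside \(Q\), whereas \(P\) is outside.  Hence \(P\)
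and \(T\) are on opposite sides of the focal axis.  This cannot hold for both
maxima.
\end{proof}

\section{The two-flag bound}\label{sec:bound}

\begin{theorem}\label{thm:forty}
For every smooth real conic \(Q\) and all real flags \(P_1\in L_1\) and
\(P_2\in L_2\),
\[
 n(P_1,P_2)+n(P_1,L_2)+n(P_2,L_1)+n(L_1,L_2)\leq40.
\]
\end{theorem}

\begin{proof}
If \(Q\) has no real points, every term is zero.  Otherwise we may perturb the
data to general position.  For a hyperbola, Propositions
\ref{prop:LL-hyperbola} and \ref{prop:PL-hyperbola} give the bound
\(6+10+10+14=40\).

Let \(Q\) be an ellipse, and suppose that the sum exceeds \(40\).  All terms
are even, and the last is at most \(12\) by Proposition
\ref{prop:LL-ellipse}.  So the terms are \(6,12,12,12\).  Both vertex discs
lie on one side of each line: this is clear if the line misses \(Q\), and
otherwise it follows from Proposition \ref{prop:PL-ellipse}.  By Proposition
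\ref{prop:LL-ellipse}, both lines cross \(Q\).  Thus Proposition
\ref{prop:PL-ellipse} applies to both \((P_2,L_1)\) and \((P_1,L_2)\).

Let \(u_1\) be the unit normal from \(P_2\) to \(L_1\), and \(u_2\) the unit
normal from \(P_1\) to \(L_2\).  Then \(u_1\) points into the quadrant of
\(P_2\), and \(u_2\) into that of \(P_1\).  The vector \(v=P_1-P_2\) satisfies
\[
 u_1\cdot v>0>u_2\cdot v.
\]
We may assume that \(P_2\) is in the first quadrant.  If \(P_1\) is in the
third, then \(u_1\cdot v<0\), which is false.  If \(P_1\) is in the fourth,
then \(v_y<0\).  The first inequality then gives \(v_x>0\), and so
\(u_2\cdot v>0\), which is again false.  The second quadrant is excluded in
the same way.

So \(P_1\) and \(P_2\) lie on osculating circles \(\Pi_1\) and \(\Pi_2\) of
the same quarter, where \(\Pi_1\) misses \(L_2\) and \(\Pi_2\) misses \(L_1\).
Since \(P_i\in L_i\), each of these circles has a point outside the other.
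This contradicts the Tait--Kneser theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The limiting intersection in \(Y\) is finite.  The multiplicity of one of its
circles is the number of pairs \((Z_1,Z_2)\), counted with repetition, that
the circle satisfies.  A real solution cannot satisfy a nonreal member of
\(K_i\), since it would also satisfy the conjugate member.  Real solutions of
nearby triples converge to real limiting solutions.  Their number is therefore
at most the sum of the terms of \eqref{eq:sum} in which \(Z_1\) and \(Z_2\)
are real.

Replace any conjugate pair of members of \(K_i\) by a real pair with the same
incidences.  This can only increase that sum.  Each \(K_i\) is now a union of
two real flags, so \eqref{eq:sum} splits into four sums of the kind in Theorem
\ref{thm:forty}.  The total is at most \(160\).
\end{proof}

\section{The chambers over a fixed ellipse}\label{sec:construction}

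Let \(Q\) be a noncircular ellipse.  Fix \(X=p(\nu)\) in the interior of the
first quarter, with tangent line \(\ell\).  The \emph{inner side} of a line
close to \(\ell\) is the side containing the center of \(Q\).  Choose
Euclidean coordinates with origin \(X\), with \(\ell\) as the \(x\)-axis, and
with \(x\) increasing forward, so that
\[
 Q:\ y=ax^2+2bxy+cy^2,\qquad a>0.
\]
Since the curvature increases forward, \(b>0\).  Put \(O=(\eta,0)\).  We call
a tangency \emph{nondegenerate} if the two curvatures differ.  Such a tangency
persists when the one-parameter family of circles containing it is perturbed.

\begin{lemma}\label{lem:pencils}
Let \(\eta>0\) be small.  The pencil of circles through \(O\) and \(X\) has
four nondegenerate real tangencies with \(Q\) away from \(X\).  The pencil of
circles tangent to \(\ell\) at \(O\) has five, all on the inner side of
\(\ell\), and two of them are tight.
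\end{lemma}

\begin{proof}
Parametrize \(Q\) by \((x,y)=(s/q,s^2/q)\), where \(q=a+2bs+cs^2>0\).  The
function \(g=(1+s^2)/q\) has degree two, and its critical points are its
maximum and minimum on \(\PP^1(\RR)\).  Both are nondegenerate, and
\(g'(0)=-2b/a^2<0\).  The tangencies in the two pencils are the critical
points of
\[
 G_1=\frac{x^2+y^2-\eta x}{y}=g-\frac\eta s,\qquad
 G_2=\frac{(x-\eta)^2+y^2}{y}=g-\frac{2\eta}s+\frac{\eta^2q}{s^2}.
\]
Each \(G_i\) has a nondegenerate critical point near each critical point of
\(g\).  With \(s=\sqrt\eta\,z\) we have \(G_i'\to g'(0)+i/z^2\) as
\(\eta\to0\), for \(i=1,2\).  This gives two more for each function.  With
\(s=\eta z\) we have \(\eta G_2'\to2/z^2-2a/z^3\), which gives a fifth for
\(G_2\).

The function \(G_2\) is positive, has degree four, and has a double pole at
\(s=0\).  So it has no other critical points, and exactly two of the five are
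local maxima.  Since \(G_2\) is the diameter of the circle, the local maxima
are tight.
\end{proof}

We fix such an \(\eta\).

\begin{lemma}\label{lem:four-counts}
Let \(P\) be close to \(O\), let \(R\) be close to \(X\) and outside \(Q\),
and let \(L,M\) be lines close to \(\ell\) that cross \(Q\).  For data in
general position the following hold.
\begin{enumerate}
\item \(n(P,R)=6\).
\item If \(P\) is on the inner side of \(M\), then \(n(P,M)=10\).
\item If \(L\cap M\) is close to \(O\), then \(n(L,M)=12\).  Five of the
solutions touch \(L\) close to \(O\), on the inner side of \(M\).
\item Suppose that \(R\) is on the inner side of \(L\), and within the
osculating circle at the point near \(X\) whose tangent is parallel to \(L\).
Then \(n(R,L)=12\) if the osculating circle of the first quarter through \(R\)
misses \(L\), and \(n(R,L)=10\) otherwise.  None of these solutions touches
\(L\) close to \(O\).
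\end{enumerate}
\end{lemma}

\begin{proof}
(1) Four solutions come from the first pencil of Lemma \ref{lem:pencils}.
Near \(X\), the circles through \(P\) and \(R\) that are close to \(\ell\) are
graphs with smaller second derivative than \(Q\).  The one parallel to \(Q\)
at the abscissa of \(R\) misses \(Q\) near \(X\), because \(R\) is outside.
Those whose slope at \(R\) is a fixed small constant of either sign cross
\(Q\) there.  In between lie two more tangent circles.

(2) Let \(\delta\) be the distance from \(P\) to \(M\).  A circle of radius
\(r\) through \(P\) touches \(M\) at signed distance
\(\pm\sqrt{2r\delta-\delta^2}\) from the foot of \(P\).  For \(r\) in a
compact subset of \((0,\infty)\), each sign gives a small perturbation of the
second pencil.  So \(n(P,M)\geq10\).  If the count were \(12\), the proof of
Proposition \ref{prop:PL-ellipse} would place \(P\) in an osculating disc
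close to \(D(\nu)\).  But \(O\notin D(\nu)\).

(3) The circles inscribed in the intersection of the inner sides of \(L\) and
\(M\) form a small perturbation of the second pencil.  This gives the five
solutions, and two of them are tight.  By \eqref{eq:LL} the count is at least
\(8+4\), and Proposition \ref{prop:LL-ellipse} gives equality.

(4) The point \(X\) is outside the vertex discs and inside the osculating
discs at the ends of the minor axis.  So each of the other three quarters has
an osculating circle through \(X\).  By Lemma \ref{lem:osculating}(1), such a
circle crosses \(\ell\) at \(X\).  Its top is then beyond \(\ell\), hence
outside \(Q\), hence on the forward arc before \(X\).  By continuity, these
three quarters contain high maxima for the pair \((R,L)\).  There are also two
poles, and the extremum of type (2) is a high maximum.  As in Proposition
\ref{prop:PL-ellipse}, the extremum of type (1) in the first quarter is a
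minimum.  It is high exactly when its circle crosses \(L\).  The count now
follows from \eqref{eq:PL}.

A circle through \(R\) that touches \(L\) close to \(O\) has very large radius
and encloses the center of \(Q\).  If it were tangent to \(Q\), it would
enclose \(Q\), since its radius exceeds every radius of curvature of \(Q\).
This is impossible because \(L\) crosses \(Q\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take \(R_0\in Q\) close to \(X\), with abscissa \(x_0>0\).  Its osculating
circle lies in the interior of \(D(\nu)\).  In the direction \(u(\nu)\), the
top of this circle is strictly between \(R_0\) and \(X\).  Choose \(L\)
parallel to \(\ell\), passing either between this top and \(X\) or between
\(R_0\) and this top.  Put \(k=12\) in the first case and \(k=10\) in the
second.

Let \(M\) join \(R_0\) to the point of \(L\) nearest to \(O\).  Its slope is
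\(O(x_0^2)\), whereas the slope of \(Q\) at \(R_0\) is asymptotic to
\(2ax_0\).  So \(M\) crosses \(Q\).  Choose \(R\in M\) just outside \(Q\),
next to \(R_0\).  Finally, perturb \(L\) and the flag \(R\in M\) to general
position.  If \(x_0\) is small, Lemma \ref{lem:four-counts} gives
\(n(L,M)=12\) and \(n(R,L)=k\).  It also provides an open segment of \(L\)
near \(O\) with three properties.
\begin{itemize}
\item Its general point \(P\) has \(n(P,R)=6\) and \(n(P,M)=10\).
\item No real solution for \((R,L)\) touches it.
\item At least five real solutions for \((L,M)\) touch it.
\end{itemize}

Only finitely many circles tangent to \(Q\) touch \(L\) at a given point of
the segment.  Since \(M\) is general, the contact points in the last property
are therefore distinct.  Let \(s_1,\dots,s_5\) be five consecutive ones.
Finitely many circles are tangent to \(Q\) and \(M\) and satisfy one of
\(L,s_1,\dots,s_5\).  By moving \(R\) slightly along \(M\), we arrange that
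none of them passes through \(R\).

Now let \(M'\) be a general line through \(R\), very close to \(M\).  The
counts for \(M'\) equal those for \(M\).  Next to each \(s_i\) there is a
contact point \(s_i'\neq s_i\) of a real solution for \((L,M')\).  Given
\(0\leq j\leq10\), choose general points \(P,P'\in L\), each very close to one
of the \(s_i\), so that exactly \(j\) of these ten contact points lie between
them.  Put
\[
 K_1=(P,P';L,L),\qquad K_2=(R,R;M,M').
\]
All the conditions imposed are open, so by Lemma \ref{lem:generic} we may
assume that the datum is transverse.  By the choice of \(R\), no real solution
through \(R\) has its tangent at \(R\) in the narrow sectors between \(M\) and
\(M'\).  Thus Proposition \ref{prop:smoothing} applies.

Each of the \(j\) omitted circles is counted twice in \eqref{eq:sum}.  We
obtain a strongly general triple \((Q,Q_1,Q_2)\) with exactly
\[
 4(6+10+k+12)-2j
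\]
real tangent circles.  For \(k=12\) these are the even numbers from \(140\) to
\(160\).  For \(k=10\) they are the even numbers from \(132\) to \(152\).
Since all \(184\) solutions are simple, the triple stays strongly general,
with the same real count, on a neighborhood of \((Q_1,Q_2)\).
\end{proof}

\end{document}
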